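# A short proof of the Ascher–Lee theorems on Hacking's moduli stack of plane quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ascher and Lee resolved the wall crossing between the KSBA and K-moduli stacks of plane quartics by weighted blowups, and computed the cohomology and Chow ring of the KSBA stack. We give short proofs of all three of their main theorems. The resolution reduces to a change of coordinates on a torus. The Chow ring is computed directly on the universal curve, by a calculation that can be checked by hand.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients for Chow groups and cohomology. Let $\mathcal P^H$ and $\mathcal P^K$ be the Hacking and K-moduli stacks of degenerations of $(\mathbb P^2,(\frac34\pm\epsilon)C)$, where $C$ is a quartic. Their moduli spaces map to the Calabi–Yau moduli space: $P^H\to P^{CY}\leftarrow P^K$. Let $\mathcal Z_2\subset\mathcal P^H$ be the locus of reducible surfaces and $\mathcal Z_{\rm tac}\subset\mathcal P^K$ the strictly polystable locus, both reduced.

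Let $(\mathcal S,\mathcal C)$ be the universal pair over $\mathcal P^H$. Let $\omega$ be the relative dualizing sheaf of $\pi:\mathcal C\to\mathcal P^H$, and put $\mathbb E=\pi_*\omega$. The line bundle $\mathcal O(4K_{\mathcal S/\mathcal P^H}+3\mathcal C)$ descends to a line bundle $\Lambda$ on $\mathcal P^H$. Let $D$ be the divisor where the surface is not $\mathbb P^2$. Put
$$\lambda=c_1(\Lambda),\qquad \delta=[D],\qquad c_2=c_2\big(\mathbb E^*\otimes(\det\mathbb E)^{1/3}\big).$$

The following are Theorems 1.1–1.3 of Ascher and Lee [AL].

**Theorem A.** *There is a smooth proper Deligne–Mumford stack $\widehat{\mathcal P}$ with morphisms $\mathcal P^H\xleftarrow{\Phi}\widehat{\mathcal P}\xrightarrow{\Psi}\mathcal P^K$, resolving the wall crossing over $P^{CY}$, such that:*

1. *$\Phi$ is the stack-theoretic weighted blowup along $\mathcal Z_2$, with weight $2$;*
2. *$\Psi$ is the Kirwan-type stack-theoretic weighted blowup along $\mathcal Z_{\rm tac}$, with weights $2,3,4$;*
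3. *the coarse space $\widehat P$ is the normalization of $P^H\times_{P^{CY}}P^K$.*

**Theorem B.** *The cycle class map $A^*(\mathcal P^H)\to H^*(\mathcal P^H)$ is an isomorphism. The Poincaré polynomial is $1+2t^2+4t^4+5t^6+4t^8+2t^{10}+t^{12}$.*

**Theorem C.** *We have $A^*(\mathcal P^H)=\mathbb Q[\lambda,\delta,c_2]/(r_3,r_4,r_4',r_4'',r_5)$, where*
$$\begin{aligned}
r_3&=\lambda\delta(\lambda+2\delta),\\
r_4&=10\lambda\delta^3-8\lambda\delta c_2+9\delta^2c_2,\\
r_4'&=8\lambda^4-120\lambda\delta^3-75\lambda^2c_2+80\lambda\delta c_2,\\
r_4''&=218\lambda^4+5588\lambda\delta^3+56\delta^4-(1545\lambda^2+6144\lambda\delta-8472\delta^2)c_2-1008c_2^2,\\
r_5&=5\lambda^5-824\lambda\delta^4-195\lambda^3c_2+(990\lambda-972\delta)c_2^2 .
\end{aligned}$$

### Previous work

The only proofs I know are those of [AL]. For Theorem A, they compute the normal bundle of $\mathcal Z_{\rm tac}$ globally, then blow up and contract the universal family. For Theorem B, they follow Kirwan's stratification through three blowups. For Theorem C, they first compute the Chow rings of the GIT stack, of $\mathcal P^K$ and of $\widehat{\mathcal P}$.

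The flip of moduli spaces goes back to Hyeon and Lee [HL]. Related rings were computed by Faber [Fa] for $\overline{\mathcal M}_3$, and by Dolgikh and Gorinov [DG] for the open locus of GIT-stable quartics.

### What is new

The statements are those of [AL]. The proofs are new and use no result of [AL].

- **Theorem A.** In one étale chart, both blowups are the same quotient stack. No family is modified, and no global normal bundle calculation is needed.
- **Generators and the cycle class map.** The stack $\mathcal P^H$ is a retract of a stack built from vector bundles over a classifying stack. This replaces all the stratifications.
- **Relations.** They follow from two facts: the curves have only nodes and cusps, and they meet the double line transversally. No other moduli stack is used.
- **Completeness of the relations.** The Chow ring is an orthogonal sum of two modules, each a complete intersection in two variables (Section 6).

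The family (2) below appears in [AL, §5.4], where it is used after Theorem A for another purpose. The local description of this flip by variation of GIT is known from the Hassett–Keel program [AH, AFSW], and resolving such flips by a common blowup is a classical idea [Th]. The diagonal argument in Section 4 is that of Ellingsrud and Strømme [ES]. Lemma 4 is in the spirit of the restriction method for Thom polynomials [Ri].

### Background used

We use standard intersection theory on smooth quotient stacks [Fu, EG]. We also use the following descriptions of the moduli spaces, which are the starting point of [AL] as well.

**(H)** [Ha, §§1, 7, 11] The stack $\mathcal P^H$ is smooth, proper and Deligne–Mumford. Its points are the following pairs $(S,C)$. The surface is $\mathbb P^2$, or $\mathbb P(1,1,4)$, or two cones $\mathbb P(1,1,2)$ glued along a ruling with their vertices identified. The curve is a Cartier divisor of degree $4$, $8$ or $(4,4)$ respectively. It misses the vertex, has only nodes and cusps, and meets the double line transversally on each cone.

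**(K)** [ADL, §§5, 6.1] There is a projective good moduli space $g:\mathcal P^K\to P^K$. The points of $\mathcal P^K$ are the GIT-semistable plane quartics not S-equivalent to a double conic, and the curves $w^2=f_8$ in $\mathbb P(1,1,4)$ with $f_8$ a semistable binary octic. The locus $\mathcal Z_{\rm tac}$ consists of the closed points
$$(x_1x_2-\alpha x_0^2)(x_1x_2-\beta x_0^2)=0,\qquad\alpha\neq\beta,$$
and the closed point where $f_8$ has two fourfold roots. The complement of $g^{-1}g(\mathcal Z_{\rm tac})$ is the stable locus, which equals $\mathcal U:=\mathcal P^H\setminus\mathcal Z_2$.

**(CY)** [HL], [ADL, §6.2.1 and Theorem 9.18], [ABB+, §16.1.2] The two maps to $P^{CY}$ agree on the coarse space $U$ of $\mathcal U$. They identify $U$ with the complement of one point, and contract everything else to that point.

Finally, an *étale neighbourhood* of a reduced closed substack $Z\subset X$ is an étale map $X'\to X$ that is an isomorphism over $Z$. We use one general gluing theorem.

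**(G)** [Ry, Theorem B] If $X'\to X$ is an étale neighbourhood of $Z$, then $X$ is the pushout of $X\setminus Z\leftarrow X'\setminus Z\to X'$ in algebraic stacks.

## 2. Equations

Give $x=(x_0,x_1,x_2)$ degree $1$ and $w$ degree $2$. Consider pairs in $\mathbb P(1,1,1,2)$ of the form
$$S=\{F_2=0\},\qquad C=\{F_2=F_4=0\},\qquad F_2=cw-q(x),\quad \deg F_i=i.\tag{1}$$
We require that $c\ne0$ or $\operatorname{rank}q\ge2$, and that $C$ is a curve missing the vertex $x=0$.

If $c\neq0$, then $S=\mathbb P^2$. If $c=0$, then $S$ is $\mathbb P(1,1,4)$ or the union of two cones, according as $q$ has rank $3$ or $2$. So every pair in (H) and (K) has the form (1).

**Lemma 1.** *If a $\mathbb Q$-Gorenstein family of pairs $f:(S,C)\to T$ has a fibre of the form (1), then near that fibre it is given by lifts of $F_2$ and $F_4$. Isomorphisms between pairs (1) are induced by graded changes of coordinates.*

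*Proof.* Work over the local ring of the given point $t$. Since $C$ is flat and $C_t$ is Cartier, $C$ is Cartier. The sheaves $\mathcal O_S(n):=\omega_{S/T}^{[n]}(nC)$ are flat and commute with base change. By adjunction they restrict to the usual $\mathcal O(n)$ on $S_t$, which has no higher cohomology for $n\ge0$.

Hence $R=\bigoplus_{n\ge0}R_n$, with $R_n=f_*\mathcal O_S(n)$, is a flat deformation of $\mathbb C[x,w]/(F_2)$, and $S=\operatorname{Proj}R$. By Nakayama's lemma, lifts of $x,w$ generate $R$. By flatness, a lift of $F_2$ generates the relations.

Since $H^1(\mathcal O_{S_t})=0$, the line bundles $\mathcal O_S(C)$ and $\mathcal O_S(4)$ are isomorphic. So a lift of $F_4$ cuts out $C$. The last assertion holds because $R$ is canonical. ∎

Conversely, equations (1) over any base define a $\mathbb Q$-Gorenstein family: the canonical cover at the vertex deforms as $\{q(x)=c\}\subset\mathbb A^3$.

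Let $\mathcal M$ be the stack of these families. By Lemma 1, the space of coefficients of $(F_2,F_4)$, which is open in an affine space, is a smooth atlas of $\mathcal M$. Thus $\mathcal M$ is smooth and irreducible of dimension $6$, and smooth plane quartics are dense in it. The stability conditions define $\mathcal P^H$ and $\mathcal P^K$ as open substacks of $\mathcal M$.

## 3. Proof of Theorem A

### One chart for both sides

Let $W=\mathbb A^8$ have coordinates $p=(a,b)$, $y=(y_2,y_3,y_4)$ and $z=(z_2,z_3,z_4)$. Over $W$ consider the family
$$S:\ x_1x_2=ax_0^2+bw,\qquad C:\ w^2=x_0^4+\sum_{j=2}^4x_0^{4-j}(y_jx_1^j+z_jx_2^j).\tag{2}$$
The group $G=(\mathbb G_m^2\rtimes\mu_2)\times\mu_2$ acts by scaling $x_1$ and $x_2$, swapping them, and negating $w$. On $W$ the torus acts by
$$(t_1,t_2)\cdot(p,y_j,z_j)=(t_1t_2\,p,\ t_1^{-j}y_j,\ t_2^{-j}z_j).$$
The swap exchanges $y$ and $z$, and the last factor negates $b$. No nontrivial element induces the identity on a fibre, so we get a representable morphism $\chi:[W/G]\to\mathcal M$. Put
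$$W^H=\{y\ne0,\ z\ne0\},\qquad Z^H=W^H\cap\{p=0\},$$
$$W^K=\{p\ne0\},\qquad Z^K=W^K\cap\{y=z=0\}.$$

**Lemma 2.** *On some open neighbourhood of $[Z^H/G]$ in $[W^H/G]$, the map $\chi$ is an étale neighbourhood of $\mathcal Z_2\subset\mathcal P^H$, and the preimage of $\mathcal Z_2$ is $[Z^H/G]$. The same holds for $Z^K\subset W^K$ and $\mathcal Z_{\rm tac}\subset\mathcal P^K$.*

*Proof.* **Étaleness.** By Lemma 1, a first-order deformation of the fibre over $0$ perturbs the equations $x_1x_2$ and $w^2-x_0^4$. Changing $x_1,x_2$ moves the first perturbation into $\langle x_0^2,w\rangle$. Changing $w,x_0$ and adding a multiple of the first equation removes from the second perturbation every monomial divisible by $w$, $x_0^3$ or $x_1x_2$. The result has the form (2).

So $W\to\mathcal M$ is surjective on tangent spaces at $0$, hence smooth there. Both $[W/G]$ and $\mathcal M$ have dimension $6$, so $\chi$ is étale at $0$. The étale locus is open and invariant. It contains $Z^H$ and $Z^K$, because every orbit in these sets has $0$ in its closure.

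**The locus $Z^H$.** Take a pair in $\mathcal Z_2$, with $S=\{x_1x_2=0\}$. Complete the square to write $C$ as $w^2=f(x)$. Transversality to the double line says that $x_0^4$ occurs in $f$. Scaling and shifting $x_0$ then gives the form (2) with $p=0$. Such a curve has only nodes and cusps exactly when neither binary quartic has a fourfold root, that is, when $y\neq0$ and $z\ne0$.

An isomorphism between two such pairs, after a swap and an overall rescaling, scales $x_1,x_2$ and sends
$$x_0\mapsto x_0+\alpha x_1+\beta x_2,\qquad w\mapsto\varepsilon w+h(x).$$
Compare the equations of the curves modulo $x_1x_2$. The terms linear in $w$ give $h=0$ on $S$. The terms $x_0^3x_1$ and $x_0^3x_2$ give $\alpha=\beta=0$. The terms $w^2$ and $x_0^4$ give $\varepsilon=\pm1$. So the isomorphism comes from $G$.

**The locus $Z^K$.** For $b\ne0$ the fibre is the plane quartic
$$\big(x_1x_2-(a+b)x_0^2\big)\big(x_1x_2-(a-b)x_0^2\big)=0.$$
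For $b=0$ it is given by the octic with two fourfold roots. These are exactly the pairs in $\mathcal Z_{\rm tac}$.

Étale maps preserve the dimension of stabilizers. So the identity component of each automorphism group is the torus $\{(t,t^{-1})\}$, and after a swap any isomorphism between two of these pairs commutes with it. The isomorphism then preserves weight spaces: it scales each $x_i$ and preserves $\langle x_0^2,w\rangle\subset R_2$. Rescale so that $x_0$ is fixed. The equation $w^2=x_0^4$ forces $w\mapsto\pm w$. Again the isomorphism comes from $G$.

**Conclusion.** Restrict to the étale locus and to the preimage of $\mathcal P^H$, respectively $\mathcal P^K$. Points of $W^H\setminus Z^H$ give irreducible surfaces, and points of $W^K\setminus Z^K$ have finite stabilizers. So the preimages of the two centres are $[Z^H/G]$ and $[Z^K/G]$. Each maps to its centre by an étale morphism that is an equivalence on groupoids of $\mathbb C$-points. Such a morphism is an isomorphism. ∎

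### The two blowups

Recall the definition of a stack-theoretic weighted blowup [QR]. Suppose a smooth centre in a smooth stack is locally cut out by coordinates $\xi_i$ of weights $d_i>0$. Let $I_n$ be the ideal generated by monomials of weight at least $n$, and suppose these ideals glue.

The blowup is the stack-theoretic Proj of $\bigoplus I_n$. Locally it is $[\{(s,\xi'):\xi'\ne0\}/\mathbb G_m]$, where $s$ has weight $-1$, $\xi_i'$ has weight $d_i$, and $\xi_i=s^{d_i}\xi'_i$. It is a smooth stack, it is proper and Deligne–Mumford over the base, and its formation commutes with étale base change.

By Lemma 2, both centres are smooth. **Define $\Phi:\widehat{\mathcal P}\to\mathcal P^H$ to be the blowup along $\mathcal Z_2$ with weights $(2,2)$.** Then $\widehat{\mathcal P}$ is a smooth proper Deligne–Mumford stack, and part (1) holds.

Let $I$ be the ideal of $\mathcal Z_{\rm tac}$. By Lemma 2, the stabilizer torus acts on $I/I^2$ with weights $\pm2,\pm3,\pm4$. For $1\le n\le4$, let $I_n\subset I$ be the preimage of the part of absolute weight at least $n$. These ideals generate a multiplicative filtration. Since $I^2\subset I_4$, in the chart it is the filtration giving $y_j$ and $z_j$ weight $j$.

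The *Kirwan-type blowup* $\mathcal B\to\mathcal P^K$ is the semistable locus of this weighted blowup. The polarization is $\mathcal O(1)$ twisted by a sufficiently ample bundle from $P^K$. Thus $\mathcal B$ is the open set where some local section of $g_*I_n$, with $n>0$, is nonzero as a section of $\mathcal O(n)$.

Off the exceptional divisor, $\mathcal B$ equals $\mathcal U$, because the ideal $g_*I_n$ has zero set $g(\mathcal Z_{\rm tac})$.

On the exceptional divisor, $\mathcal B$ is given by $y\neq0$ and $z\ne0$. Indeed, $g_*$ is exact, so we may test with invariant sections of $I_n/I_{n+1}$ over open subsets of $Z^K$. Invariance under $(t,t^{-1})$ makes these vanish when $y=0$ or $z=0$. Elsewhere one of the torus invariants $a^{ij}y_i^{\,j}z_j^{\,i}$ or $b^{ij}y_i^{\,j}z_j^{\,i}$ is nonzero. The finite group $G/\mathbb G_m^2$ does not affect semistability.

### The blowups agree

Put
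$$\widehat W=\{(s,p,y,z): s\in\mathbb A^1,\ p\ne0,\ y\ne0,\ z\ne0\}.$$
Near their exceptional divisors, the charts of $\widehat{\mathcal P}$ and $\mathcal B$ are both quotients of $\widehat W$ by $G\times\mathbb G_m$:

| | action of $r\in\mathbb G_m$ | map to $W$ |
|---|---|---|
| $\widehat{\mathcal P}$ | $(r^{-1}s,\ r^2p,\ y_j,\ z_j)$ | $(s^2p,\ y_j,\ z_j)$ |
| $\mathcal B$ | $(r^{-1}s,\ p,\ r^jy_j,\ r^jz_j)$ | $(p,\ s^jy_j,\ s^jz_j)$ |

The two actions differ by the central element $(r,r)\in G$. So the two quotients are the same stack $\mathcal Y$. The complement of $\mathcal E=\{s=0\}$ in $\mathcal Y$ is $[\{s=1\}/G]$, and there both maps to $[W/G]$ are the inclusion.

By Lemma 2 and base change, a small open neighbourhood $\mathcal Y^\circ$ of $\mathcal E$ is an étale neighbourhood of the exceptional divisor in both $\widehat{\mathcal P}$ and $\mathcal B$. By (G), both stacks are the pushout of the same diagram
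$$\mathcal U\xleftarrow{\ \chi\ }\mathcal Y^\circ\setminus\mathcal E\longrightarrow\mathcal Y^\circ .$$
Hence $\widehat{\mathcal P}\cong\mathcal B$, extending the identity of $\mathcal U$. This defines $\Psi$ and proves part (2).

The two maps $\widehat P\to P^{CY}$ agree on the dense open set $U$, so they agree everywhere. On $\{s=0\}$, the torus $\mathbb G_m^2\times\mathbb G_m$ rescales $p$, $y$ and $z$ independently. The swap acts only on $(y,z)$, and the sign acts only on $p$. So $\mathcal E\to\mathcal Z_2\times\mathcal Z_{\rm tac}$ is bijective on isomorphism classes of $\mathbb C$-points.

By (K) and (CY), the proper map $\widehat P\to P^H\times_{P^{CY}}P^K$ is therefore bijective, hence finite. It is an isomorphism over $U$, and $\widehat P$ is normal. So it is the normalization. This proves Theorem A. ∎

## 4. Generators and the cycle class map

The rest of the paper is independent of Section 3. Write $\mathcal P=\mathcal P^H$, and set
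$$\lambda_1=c_1(\mathbb E),\quad u=c_2(\mathbb E),\quad v=c_3(\mathbb E),\qquad l=\lambda/2,\quad k=l-\delta .$$

Lemma 1 gives vector bundles $R_n$ on $\mathcal P$. For $n=1,2$ we have $R_n=\pi_*\omega^n$, since $H^0$ and $H^1$ of $\mathcal O_S(n-4)$ vanish. By the definition of $\Lambda$, we have $\mathcal O_{\mathcal S}(4)=\Lambda(\mathcal C)$. So the equation of $\mathcal C$ is a map $F_4:\Lambda\to R_4$.

Multiplication $m:\operatorname{Sym}^2\mathbb E\to R_2$ is a map of rank $6$ bundles, whose cokernel is locally $\mathcal O/(c)$. Now $c$ is a coordinate on the atlas of $\mathcal M$. So $D=\{c=0\}$ is smooth, and $\operatorname{coker}m$ is a line bundle $L$ on $D$, spanned by $w$.

Since $C$ misses the vertex, the $w^2$ term of $F_4$ gives $\Lambda|_D\cong L^2$. Thus $c_1(L)=l|_D$. Riemann–Roch for the inclusion of $D$ gives
$$\operatorname{ch}R_2-\operatorname{ch}\operatorname{Sym}^2\mathbb E=e^l-e^k.\tag{3}$$
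The kernel $K$ of $m|_D$ is spanned by $q$. It is isomorphic to $L(-D)$, so $c_1(K)=k|_D$.

**Proposition 3.** *The ring $A^*(\mathcal P)$ is generated by $\lambda,\delta,\lambda_1,u,v$. Its intersection pairing is perfect, and the cycle class map is an isomorphism.*

*Proof.* Consider bundles $E_1,E_2,M$ of ranks $3,6,1$ and a map $m:\operatorname{Sym}^2E_1\to E_2$ of corank at most $1$. Form the graded algebra
$$R'=\operatorname{Sym}(E_1\oplus E_2)\big/\big(h-m(h):h\in\operatorname{Sym}^2E_1\big),\qquad\deg E_i=i .$$
Locally $m=\operatorname{diag}(1,1,1,1,1,c)$, so $R'=\mathcal O[x,w]/(cw-q)$ with $q$ nonzero on every fibre. In particular $R'_4$ is a vector bundle.

Let $\mathcal N$ be the stack of such data together with a map $F:M\to R_4'$, subject to the open condition that $(\operatorname{Proj}R',\{F=0\})$ is a family of pairs (1) in $\mathcal P$. It is obtained from $B(\mathrm{GL}_3\times \mathrm{GL}_6\times\mathbb G_m)$ by twice passing to an open substack of a vector bundle. By homotopy invariance and excision, $A^*(\mathcal N)$ is generated by the Chern classes of $E_1,E_2,M$. Likewise $A^*(\mathcal N\times\mathcal N)$ is generated by these classes on the two factors.

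The data $(\mathbb E,R_2,\Lambda,m,F_4)$ define a section of $\mathcal N\to\mathcal P$. Pullback along a section is surjective. Together with (3), this gives the generators.

The same argument for $\mathcal P\times\mathcal P$ shows that the class of the diagonal is a sum $\sum a_i\times b_i$ with $a_i,b_i\in A^*(\mathcal P)$. Since $\mathcal P$ is smooth and proper,
$$\xi=\sum_i\Big(\int\xi\, a_i\Big)b_i$$
for every $\xi$ in $A^*(\mathcal P)$ or in $H^*(\mathcal P)$. So all cohomology is algebraic, and a numerically trivial Chow class is zero. ∎

## 5. Relations

### The universal curve

The stack $\mathcal C$ is smooth: over the atlas it is open in a vector bundle over $\mathbb P(1,1,1,2)\setminus\{\text{vertex}\}$. Put $\zeta=c_1(\omega)$. Since $C$ misses the vertex, $\mathbb E$ generates $\omega$. Hence
$$\zeta^3=\lambda_1\zeta^2-u\zeta+v.\tag{4}$$

Let $\mathbb P=\operatorname{Proj}\operatorname{Sym}\mathbb E$, and let $Y$ be the total space of $\mathcal Hom(R_2,\mathcal O(2))$ over $\mathbb P$. By (1), $\mathcal S$ minus its vertices is the locus of $\eta\in Y$ such that $\eta\circ m$ is the evaluation map. This is the zero scheme, of the expected codimension, of a section of $\mathcal Hom(\operatorname{Sym}^2\mathbb E,\mathcal O(2))$. Inside it, $F_4$ cuts out $\mathcal C$.

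So the conormal bundle $N$ of $\mathcal C$ in $Y$ has rank $7$ and class $\operatorname{Sym}^2\mathbb E(-2)+\Lambda(-4)$. The bundle $\Omega_{Y/\mathcal P}$ has rank $8$ and class $\mathbb E(-1)-\mathcal O+R_2(-2)$. By (3), the virtual bundle $\Omega=\Omega_{Y/\mathcal P}-N$ on $\mathcal C$ satisfies
$$c(\Omega)=\frac{c(\mathbb E\otimes\omega^{-1})\,(1+l-2\zeta)}{(1+k-2\zeta)(1+\lambda-4\zeta)}.$$

Adjunction gives $c_1(\Omega)=\zeta$, so $\lambda_1=\lambda-\delta=l+k$. This holds on $\mathcal P$ because $\pi_*\zeta=4$. Expanding further and using (4), we get
$$\begin{aligned}
\sigma&:=c_2(\Omega)=7\zeta^2-(3\lambda-\delta)\zeta+u+l\delta,\\
\tau&:=6\zeta\sigma-c_3(\Omega)=(2\zeta+\lambda)\sigma-\delta(\zeta^2-k\zeta+u-kl).
\end{aligned}\tag{5}$$

Put $\kappa_n=\pi_*\zeta^{n+1}$. Grothendieck–Riemann–Roch for $\omega$ and $\omega^2$ gives $\kappa_1=c_1(R_2)-\lambda_1$, and (3) gives $c_1(R_2)=4\lambda_1+\delta$. With (4), we obtain
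$$\kappa_{-1}=0,\quad\kappa_0=4,\quad\kappa_1=3\lambda-2\delta,\quad \kappa_n=\lambda_1\kappa_{n-1}-u\kappa_{n-2}+v\kappa_{n-3}\ \ (n\ge2).\tag{6}$$

### Only nodes and cusps occur

**Lemma 4.** *In $A^*(\mathcal C)$ we have $\zeta\tau=0$ and $\zeta\sigma(12\zeta^2-\sigma)=0$.*

*Proof.* The map $N\to\Omega_{Y/\mathcal P}$ drops rank along the locus $\iota:\Sigma\hookrightarrow\mathcal C$ of singular points of fibres. This locus has the expected codimension $2$, since all fibres are reduced and the general one is smooth. The singularities are planar, so on $\Sigma$ the kernel is a line bundle $J$ and the cokernel is a rank $2$ bundle $V$. Put $j=c_1(J)$.

On the bundle of lines in $N$, the zero scheme of $\mathcal O(-1)\to\Omega_{Y/\mathcal P}$ is a copy of $\Sigma$, on which $\mathcal O(-1)=J$. Push forward its class, and its class times $c_1(\mathcal O(1))$. This gives the Porteous formulas
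$$\sigma=\iota_*[\Sigma],\qquad c_3(\Omega)=\iota_*(-j\cap[\Sigma]).$$
It therefore suffices to show that $6\zeta+j$ and $12\zeta^2-\sigma$ annihilate $\zeta\cap[\Sigma]$.

The quadratic term of a local plane equation of the fibre is a map $J\to\operatorname{Sym}^2V$. Its discriminant is a section of $(\det V\otimes J^{-1})^2=\omega^2$, and it vanishes exactly at the cusps. So $\zeta\cap[\Sigma]$ is pushed forward from the reduced cusp locus $\Sigma'$.

On $\Sigma'$ the quadratic term has rank one. It identifies $J$ with $V_1^{2}$ for a line subbundle $V_1\subset V$. The cubic term modulo $V_1$ is independent of coordinates, and it is nonzero at a cusp. It identifies $J$ with $(V/V_1)^3$.

Thus $V$ has Chern roots $j/2$ and $j/3$ on $\Sigma'$. There we have $\zeta=j/2+j/3-j=-j/6$, and
$$c(\Omega)=\frac{(1-3\zeta)(1-2\zeta)}{1-6\zeta}=1+\zeta+12\zeta^2+\cdots .$$
So both $6\zeta+j$ and $12\zeta^2-\sigma$ vanish on $\Sigma'$. ∎

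Hence the following classes vanish in $A^*(\mathcal P)$:
$$\alpha=\tfrac18\pi_*(\zeta\tau),\qquad\alpha'=\pi_*(\zeta^2\tau),\qquad\gamma=\pi_*\big(\zeta\sigma(12\zeta^2-\sigma)\big).$$

### The curve is transverse to the double line

**Lemma 5.** *In $A^*(\mathcal P)$ we have $r_3=0$ and $\beta:=\delta(lu-v-\frac12lk^2)=0$.*

*Proof.* Work on $\mathbb P|_D$, and again write $\zeta$ for the hyperplane class, which satisfies (4). The gradient of $q$ is a section of $\mathbb E(1)\otimes K^{-1}$. It vanishes only at the node of a singular conic $\{q=0\}$, which is the image of the double line of $S$.

On this zero locus, the discriminant of $F_4$ as a monic quadratic in $w$ is a section of $\mathcal O(4)\otimes L^{-2}$. By transversality it vanishes nowhere. Therefore
$$0=(2\zeta-l)\,c_3\big(\mathbb E(1)\otimes K^{-1}\big)=(2\zeta-l)\big((2l-k)\zeta(\zeta-k)+lk^2-ku+2v\big).$$

Multiply by $1$ and by $\zeta$, and push forward to $\mathcal P$. The classes $\zeta^2,\zeta^3,\zeta^4$ push forward to $\delta$, $\delta\lambda_1$, $\delta(\lambda_1^2-u)$, and lower powers push forward to $0$. We get
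$$\delta l(2l-k)=0,\qquad \delta\big(l(2l-k)(l+2k)+2lk^2-4lu+4v\big)=0 .$$
The first expression is $r_3/4$. Modulo the first, the second is $-4\beta$. ∎

### Evaluation

A homogeneous polynomial in $\lambda,\delta,u,v$ is determined modulo $r_3$ by its values at the three roots
$$(\lambda,\delta)=(2,0),\quad(0,-1),\quad(2,-1)$$
of $r_3$. Indeed, the coefficient of each monomial $u^iv^j$ is a binary form. Formulas (5) and (6) give the following values.

| | $(2,0)$ | $(0,-1)$ | $(2,-1)$ |
|---|---|---|---|
| $l,\ k,\ \kappa_1$ | $1,\ 1,\ 6$ | $0,\ 1,\ 2$ | $1,\ 2,\ 8$ |
| $\kappa_2$ | $12-4u$ | $2-4u$ | $24-4u$ |
| $\kappa_3$ | $24-14u+4v$ | $2-6u+4v$ | $72-20u+4v$ |
| $\kappa_4$ | $48-40u+4u^2+14v$ | $2-8u+4u^2+6v$ | $216-84u+4u^2+20v$ |
| $\sigma$ | $7\zeta^2-6\zeta+u$ | $7\zeta^2-\zeta+u$ | $7\zeta^2-7\zeta+u-1$ |
| $\tau$ | $14\zeta^3+2\zeta^2+(2u-12)\zeta+2u$ | $14\zeta^3-\zeta^2+(2u-1)\zeta+u$ | $14\zeta^3+\zeta^2+(2u-18)\zeta+3u-4$ |
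| $\alpha$ | $7v-23u+36$ | $7v-9u+3$ | $7v-32u+109$ |
| $\alpha'$ | $48u^2-504u+204v+576$ | $48u^2-96u+80v+24$ | $48u^2-1052u+284v+2632$ |
| $\gamma-3\alpha'$ | $136u-74v-192$ | $-22v$ | $196u-96v-572$ |
| $\beta$ | $0$ | $v$ | $v-u+2$ |

The relation $\alpha=0$ eliminates $v$, and $c_2=u-\lambda_1^2/3$. So $\lambda,\delta,c_2$ generate $A^*(\mathcal P)$. The degree $4$ polynomials of Theorem C have these values:

| | $(2,0)$ | $(0,-1)$ | $(2,-1)$ |
|---|---|---|---|
| $c_2$ | $u-\frac43$ | $u-\frac13$ | $u-3$ |
| $r_4$ | $0$ | $9u-3$ | $25u-95$ |
| $r_4'$ | $528-300u$ | $0$ | $1748-460u$ |
| $r_4''+1008u^2$ | $9936-3492u$ | $9144u-2880$ | $20628u-60444$ |

Substitute for $v$ using the row of $\alpha$, and compare the tables. Modulo $(r_3,\alpha)$ we find
$$r_4=7\beta,\qquad 5r_4'=14(\gamma-3\alpha')+44r_4,\qquad r_4''=1032r_4-21\alpha'.$$
Hence $r_3,r_4,r_4',r_4''$ vanish in $A^*(\mathcal P)$.

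## 6. Proof of Theorems B and C

We record a binary form in $\lambda,\delta$, modulo $r_3$, by its triple of values at the three points above. Put
$$\theta=c_2-\tfrac1{75}(8\lambda^2-14\lambda\delta),\qquad\text{so that}\qquad u=\theta+\big(\tfrac{44}{25},\tfrac13,\tfrac{19}5\big).$$
Define two binary quadrics
$$Q_1=\delta(9\delta-8\lambda)=(0,9,25),\qquad Q_2=\lambda(15\lambda-16\delta)=(60,0,92).$$
The second table shows that, modulo $r_3$,
$$r_4=Q_1\theta,\qquad r_4'=-5Q_2\theta,\qquad r_4''=-1008(\theta^2-Q_0\theta-\phi).\tag{7}$$
Here $Q_0$ is a binary quadric whose values we do not need, and $\phi$ is a binary quartic with values $\big(\frac{414}{625},\frac1{18},\frac{84}{25}\big)$.

The quadrics $Q_1,Q_2$ are coprime, so the ideal $(Q_1,Q_2)$ contains every binary cubic. Thus the relations make $\theta$ annihilate all binary cubics. Modulo $(r_3,r_4,r_4',r_4'')$, it follows that $r_5$ equals the binary quintic
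$$\begin{aligned}
\psi&=r_5|_{\theta=0}+(990\lambda-972\delta)\phi\\
&=\big(-\tfrac{18144}{125},\,0,\,-\tfrac{21168}{25}\big)+(1980,972,2952)\,\phi\\
&=\tfrac{54}5\,(108,5,840).
\end{aligned}$$

**The relation $r_5$ holds.** By (7), $A^6(\mathcal P)$ is spanned by binary sextics. So there is a nonzero vector $(e_1,e_2,e_3)$ such that $\int f=\sum e_if_i$ for every sextic $f=(f_1,f_2,f_3)$.

Also by (7), $\phi Q_1=\phi Q_2=0$ in $A^*(\mathcal P)$. This gives
$$\tfrac12e_2+84e_3=0,\qquad\tfrac{4968}{125}e_1+\tfrac{7728}{25}e_3=0 .$$
Hence $(e_1,e_2,e_3)$ is proportional to $(70,1512,-9)$, and $(e_i\psi_i)_i$ is proportional to $(1,1,-1)$. Since $\lambda=(2,0,2)$ and $\delta=(0,-1,-1)$, we get $\int\lambda\psi=\int\delta\psi=0$. The pairing is perfect by Proposition 3, so $r_5=\psi=0$ in $A^*(\mathcal P)$.

**There are no other relations.** Put
$$B=\mathbb Q[\lambda,\delta]/(r_3,\psi),\qquad B'=\mathbb Q[\lambda,\delta]/(Q_1,Q_2).$$
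The form $\psi$ vanishes at no root of $r_3$. So $B$ and $B'$ are Artinian complete intersections, with socles in degrees $6$ and $2$. In each, any nonzero functional on the socle defines a perfect pairing.

By (7), the assignment $(f,f')\mapsto f+f'\theta$ gives surjections
$$B\oplus B'\twoheadrightarrow\mathbb Q[\lambda,\delta,c_2]/(r_3,r_4,r_4',r_4'',r_5)\twoheadrightarrow A^*(\mathcal P).$$
Pull the intersection pairing back to $B\oplus B'$.

- The two summands are orthogonal, because $\theta$ annihilates binary quartics.
- The pairing on $B$ is perfect, because $\int$ is nonzero on $B_6$.
- The pairing on $B'$ is $(f,f')\mapsto\int\theta^2ff'=\int\phi ff'$. Since $\phi\ne0$ in $B_4$ and the pairing on $B$ is perfect, the functional $f\mapsto\int\phi f$ is nonzero on $B'_2$. So this pairing is perfect too.

The kernel of $B\oplus B'\to A^*(\mathcal P)$ lies in the radical of the pairing, so it is zero. Both surjections are therefore isomorphisms. This proves Theorem C.

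Finally, $A^*(\mathcal P)=B\oplus B'\theta$ has Hilbert series
$$(1+t+t^2)(1+t+t^2+t^3+t^4)+t^2(1+t)^2=1+2t+4t^2+5t^3+4t^4+2t^5+t^6 .$$
Together with Proposition 3, this proves Theorem B. ∎

We have not reproved the Chow ring computations of [AL] for the GIT stack, $\mathcal P^K$ and $\widehat{\mathcal P}$. They are no longer needed for Theorems A–C.
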